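\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\head}[1]{\stepcounter{section}\bigskip
  \begin{center}\textsc{\thesection. #1}\end{center}\nopagebreak}
\newcommand{\N}{\mathcal N}
\newcommand{\U}{\mathcal U}
\newcommand{\hW}{\widehat W}

\begin{document}

\begin{center}
{\Large\bf The weighted Singer conjecture\\[3pt]
for Coxeter groups with flag nerve}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

A Coxeter group $W$ with finite generating set $S$ acts properly and
cocompactly on a contractible complex $\Sigma$, its Davis complex. The link
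of a vertex of $\Sigma$ is the nerve $L$, whose simplices are the subsets of
$S$ generating finite groups. If $L$ is a homology sphere of dimension $n-1$,
then $\Sigma$ is a homology $n$-manifold, and the Singer conjecture predicts
that the $L^2$-Betti numbers of $W$ vanish outside degree $n/2$.

Dymara [Dy] and Davis, Dymara, Januszkiewicz and Okun [DDJO] deformed these
numbers. They attach a positive weight $q_s$ to each generator and replace the
group algebra by the Hecke algebra. The resulting numbers $b_k^q(W)$ are the
$L^2$-Betti numbers of $W$ when $q=1$, and those of a building when $q$ records
its thickness. What becomes of the Singer conjecture? The weighted Singer
conjecture [DDJO, Conjecture 14.7] asserts that, if $L$ is a homology
$(n-1)$-sphere, then
\[
b^q_k(W)=0\qquad\text{for } q\le 1 \text{ and } k>n/2 .
\]

The first results were in low dimensions. The case $n\le2$ follows from [Dy].
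For right-angled groups and $n\le4$ the conjecture was proved in [DDJO],
after the unweighted theorem of Davis and Okun [DO1]. Mogilski [Mo] then
treated arbitrary labels for $n=3$, apart from the groups of hyperbolic
simplices, and for $n=4$ under a hypothesis on $L$ which holds for all flag
complexes.

In higher dimensions even the case $q=1$ was open until the recent theorem of
Choi [Ch], see also [AH]. It is proved by passing to a subgroup of finite
index and to a division ring of characteristic two. Neither step is known to
have an analogue for a general Hecke algebra with its trace. For right-angled
groups the weights can be reached by doubling along walls [DDJO, \S16], but
this uses the commutation of adjacent generators.

We prove here the weighted Singer conjecture in every dimension, for all
labels and all weights, when the nerve is a flag complex. Nerves which are not
flag are not covered. The proof has two steps. First we cut $W$ along a
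special subgroup and close each half by a right-angled generator of weight
one. The Betti numbers of $W$ are at most the sums of those of the two closed
halves. Repeating this, we reach products of an unweighted right-angled group
and a ``cube group'' built on a finite Coxeter group. Next we delete about
half of the added generators of a cube group, until the critical degree
becomes the top degree. There the weights can be compared with $q=1$, and
Choi's theorem applies. We deduce, among other things, that the
$L^2$-cohomology of the corresponding buildings vanishes below the middle
dimension.

\head{Facts about weighted Betti numbers}

We refer to [Dy], [DDJO] and [Da, Chapters 19--20]. Let $(m_{st})$ be the
Coxeter matrix of $(W,S)$. A \emph{weight} is a family $q=(q_s)_{s\in S}$ of
positive numbers with $q_s=q_t$ whenever $m_{st}$ is odd. We write $q\le1$ if
all $q_s\le 1$, and $q_w$ for the product of the $q_s$ along a reduced word
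for $w$. The Hecke algebra has a basis $(e_w)_{w\in W}$, with
\[
e_se_w=\begin{cases}e_{sw}&\text{if }\ell(sw)>\ell(w),\\
q_se_{sw}+(q_s-1)e_w&\text{otherwise.}\end{cases}
\]
It has the involution $e_w^*=e_{w^{-1}}$ and the trace
$\tau(\sum\xi_we_w)=\xi_1$. Its Hilbert completion $L^2_q(W)$ has the norm
$\|\xi\|^2=\sum q_w|\xi_w|^2$. The left multiplications generate a finite von
Neumann algebra $\N$ with faithful normal trace $\tau$. For $T\subset S$, the
algebra of the special subgroup $W_T$ is a subalgebra of $\N$ with the same
trace.

The set $T$ is \emph{spherical} if $W_T$ is finite. In this case put
$W_T(q)=\sum_{w\in W_T}q_w$ and define the projections
\[
a_T=\frac1{W_T(q)}\sum_{w\in W_T}e_w,\qquad
h_T=\frac1{W_T(q^{-1})}\sum_{w\in W_T}(-1)^{\ell(w)}q_w^{-1}e_w .
\]
Both decrease when $T$ increases, and $a_s+h_s=1$. To a vector
$\xi=\sum\xi_we_w$ we attach the function $\eta(w)=q_w\xi_w$. We have
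$a_Te_u=q_ua_T$ for $u\in W_T$, and $e_ue_w=e_{uw}$ if $w$ is the shortest
element of $W_Tw$. Hence
\begin{equation}\tag{1}
a_T\xi=0\iff \text{the sum of $\eta$ over every coset $W_Tw$ is zero.}
\end{equation}
The condition on the right does not involve $q$.

Let $\U$ be the algebra of operators affiliated with $\N$, see
[L\"u, Chapter 8]. It is a von Neumann regular ring. Thus its finitely
generated projective right modules form an abelian category, and extension of
scalars from the algebra of a special subgroup is exact. The finitely
generated submodules of $\U^r$ are the modules $p\,\U^r$, where $p$ is a
projection in $M_r(\N)$, and $p\,\U^r\cap p'\U^r=(p\wedge p')\U^r$. The
dimension of $p\,\U^r$ is $\tau(p)$, the trace being extended to matrices by
summing the diagonal. Dimension is additive and is preserved by extension of
scalars.

Order $S$ and consider the complex
\[
C_k(W)=\bigoplus_{T\text{ spherical},\ |T|=k}h_T\,\U ,
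\]
whose differential is the alternating sum of the inclusions
$h_T\U\subset h_{T-s}\U$. We denote its homology by $H_k(W)$. Then
\[
b_k^q(W)=\dim H_k(W).
\]
This is the description of weighted homology by Coxeter cells [DDJO, \S8]:
under $\xi\mapsto\eta$, the range of $h_T$ becomes the space of functions
alternating on the cosets of $W_T$, that is, of chains on the cells of type
$T$. We omit $q$ when it is understood.

The K\"unneth formula holds for products of Coxeter groups. If $W$ is finite,
$C_*(W)$ is the chain complex of a convex polytope. Its homology is then
concentrated in degree zero, and multiplication by $a_S$ identifies $H_0(W)$
with $a_S\U$.

A simplicial complex of dimension $n-1$ is an \emph{$\mathbb F_2$-homology
sphere} if the link of each simplex $T$, including $T=\emptyset$, has the
$\mathbb F_2$-homology of $S^{n-1-|T|}$. If this is required only for
$T\ne\emptyset$, we speak of an \emph{$\mathbb F_2$-homology manifold}. The
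homology spheres in the conjecture are defined in the same way over
$\mathbb Z$, and they are $\mathbb F_2$-homology spheres. For a flag complex
$L$, let $R_L$ be the right-angled Coxeter group with nerve $L$, always taken
with the weight $1$.

\begin{fact}[Choi]\label{choi}
Suppose that $W=R_L$, where $L$ is a flag $\mathbb F_2$-homology
$(n-1)$-sphere, or that $W$ is any Coxeter group whose nerve is a PL
$(n-1)$-sphere. Then $b^1_k(W)=0$ for $k\neq n/2$.
\end{fact}

Indeed, [Ch, Theorem 1.1] gives the vanishing of the $L^2$-Betti numbers
outside degree $n/2$ for every finite aspherical complex which satisfies
$n$-dimensional Poincar\'e duality over $\mathbb F_2$, with local
coefficients, and whose fundamental group virtually embeds in a right-angled
Artin group. In the first case it applies to the quotient of $\Sigma$ by the
commutator subgroup [Ch, \S2 and Lemma 4.6]. In the second case $\Sigma$ is a
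manifold, and $W$ virtually embeds in a right-angled Artin group by [HW].

\head{Two projections over an amalgam}

In this section and the next the weight is arbitrary. Suppose that
\begin{equation}\tag{2}
S=S_1\cup S_2,\quad S_0=S_1\cap S_2,\quad
m_{st}=\infty\ \text{ for } s\in S_1-S_0,\ t\in S_2-S_0 .
\end{equation}
Let $W_i$ be the special subgroup generated by $S_i$, and let $\N_i$, $\U_i$
be its algebras. Then $W=W_1*_{W_0}W_2$. We show that two projections coming
from the two sides are in general position inside a projection coming from
$W_0$.

\begin{proposition}\label{proj}
For any projections $p_1\in M_r(\N_1)$ and $p_2\in M_r(\N_2)$ there is a
projection $y\in M_r(\N_0)$ such that
\[
\tau(p_1\wedge p_2)=\tau(p_1\wedge y)+\tau(p_2\wedge y)-\tau(y).
\]
\end{proposition}

\begin{proof}
An element $w\notin W_0$ is a product of factors taken alternately from
$W_1-W_0$ and $W_2-W_0$, and the side of the last factor depends only on $w$.
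Let $X_i$ consist of $W_0$ and of the elements whose last factor lies in
$W_i$. Then
\[
X_1\cup X_2=W,\qquad X_1\cap X_2=W_0,\qquad W_iX_i=X_i .
\]
Let $f_i$ be the orthogonal projection of $L^2_q(W)$ onto the vectors
supported on $X_i$, and let $f_0$ be the projection onto those supported on
$W_0$. We let them act entrywise on matrices. Since $e_se_w$ is a combination
of $e_w$ and $e_{sw}$, the projection $f_i$ commutes with left multiplication
by $M_r(\N_i)$ for $i=1,2$. Moreover
\[
f_0=f_1+f_2-1 ,
\]
and $f_0$ restricts to the trace preserving conditional expectation
$E:M_r(\N)\to M_r(\N_0)$.

Put $x=p_1\wedge p_2$, and let $y$ be the support projection of the positive
operator $E(x)$. We have $\tau(x(1-y))=\tau(E(x)(1-y))=0$, so $x\le y$. Put
\[
p_i'=p_i\wedge y\in M_r(\N_i),\qquad x'=y-(p_1'\vee p_2').
\]
Then $x=p_1'\wedge p_2'$, $p_i'x=x$ and $p_i'x'=0$. Regarding $x$ and $x'$ as
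vectors, we get $\langle x,x'\rangle=0$ and
\[
\langle f_ix,x'\rangle=\langle f_ip_i'x,x'\rangle
=\langle f_ix,p_i'x'\rangle=0\qquad(i=1,2).
\]
Therefore $\tau(x'E(x))=\langle f_0x,x'\rangle=0$. Since $\tau$ is faithful,
$x'$ is orthogonal to $y$. But $x'\le y$, so $x'=0$. We conclude by the
identity $\tau(p_1'\wedge p_2')+\tau(p_1'\vee p_2')=\tau(p_1')+\tau(p_2')$.
\end{proof}

\begin{remark}
The use of the projections $f_i$ is a variant of Linnell's argument for free
groups [Li]. Trace formulas of the same shape describe the atoms of
operator-valued free convolutions [BBL].
\end{remark}

\head{Closing the halves by right-angled generators}

\begin{definition}
In the situation (2), let $W_i^+$ ($i=1,2$) be the Coxeter group generated by
$S_i$ and a new generator $c$, with $m_{cs}=2$ for $s\in S_0$ and
$m_{cs}=\infty$ for $s\in S_i-S_0$. We keep the weight on $S_i$ and put
$q_c=1$.
\end{definition}

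\begin{proposition}\label{sub}
For every $k$ we have:
\begin{enumerate}
\item $b_k(W)\le b_k(W_1^+)+b_k(W_2^+)$;
\item $-\frac12b_k(W_0)\le b_k(W_i^+)-b_k(W_i)\le\frac12b_{k-1}(W_0)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $k$ and identify $H_k(W_0)$ with $z\,\U_0^r$, where $z\in M_r(\N_0)$ is a
projection. The kernel of $H_k(W_0)\otimes_{\U_0}\U_i\to H_k(W_i)$ is
$p_i\,\U_i^r$ for a projection $p_i\le z$ in $M_r(\N_i)$. Put
$\kappa_k=\tau(p_1\wedge p_2)$. Every spherical subset of $S$ lies in $S_1$ or
in $S_2$, so we have an exact sequence
\[
0\to C_*(W_0)\otimes\U\to (C_*(W_1)\otimes\U)\oplus(C_*(W_2)\otimes\U)
\to C_*(W)\to0 .
\]
In homology of degree $k$ the first map has a kernel of dimension $\kappa_k$.
Hence
\begin{equation}\tag{3}
b_k(W)=b_k(W_1)+b_k(W_2)-b_k(W_0)+\kappa_k+\kappa_{k-1}.
\end{equation}

We apply the same formula to $W_i^+=W_i*_{W_0}(W_0\times\langle c\rangle)$.
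In the algebra of the second factor, $a_c$ and $h_c$ are central projections
of trace $\frac12$. On the part cut out by $a_c$ the complex of this factor is
that of $W_0$, with scalars extended. On the part cut out by $h_c$ it is the
cone of an identity map. So the second factor has Betti numbers
$\frac12b_k(W_0)$, and its kernel projection is $h_cz$. Writing
$\kappa^i_k=\tau(p_i\wedge h_cz)$, we obtain
\begin{equation}\tag{4}
b_k(W_i^+)=b_k(W_i)-\tfrac12b_k(W_0)+\kappa^i_k+\kappa^i_{k-1}.
\end{equation}
Since $0\le\kappa_k^i\le\tau(h_cz)=\frac12b_k(W_0)$, this proves 2.

Now take $y$ as in Proposition \ref{proj}. In the matrix algebra of $W_i^+$,
the projections $p_i\wedge y$ and $h_cy$ both lie under $y$, and their meet
lies under $p_i\wedge h_cz$. Thus
\[
\kappa^i_k\ \ge\ \tau(p_i\wedge y)+\tau(h_cy)-\tau(y)
=\tau(p_i\wedge y)-\tfrac12\tau(y).
\]
Adding the two inequalities gives $\kappa_k\le\kappa^1_k+\kappa^2_k$. This
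holds in every degree, so 1 follows from (3) and (4).
\end{proof}

Note that part 2 applies to the deletion of any generator of weight $1$ whose
labels are all $2$ or $\infty$. The group $W_0$ is then generated by the other
generators which commute with it.

Call distinct $s,t\in S$ \emph{adjacent} if $m_{st}<\infty$. A \emph{clique}
is a set, possibly empty, of pairwise adjacent generators. For a clique $T$,
let $N(T)$ be the set of generators outside $T$ which are adjacent to all
elements of $T$. Let $L(T)$ be the flag complex formed by the cliques in
$N(T)$. If the nerve $L$ is flag, the cliques are the spherical subsets and
$L(T)$ is the link of $T$ in $L$.

\begin{definition}
The \emph{cube group} $\hW_T$ is generated by $T$ and by a copy
$T'=\{t':t\in T\}$. The labels and weights on $T$ are those of $W$. We put
$m_{tt'}=\infty$ and $q_{t'}=1$, and we let $t'$ commute with every generator
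other than $t$.
\end{definition}

\begin{proposition}\label{cliques}
For every Coxeter group $W$, every weight $q$ and every $k$,
\[
b^q_k(W)\ \le\ \sum_{T\ \mathrm{clique}}\ \sum_{i+j=k}
b_i^q(\hW_T)\;b^1_j(R_{L(T)}).
\]
\end{proposition}

\begin{proof}
For a clique $T$ and a subset $A\subset N(T)$ we define a weighted Coxeter
group $G(T,A)$ with generators $T\sqcup T'\sqcup N(T)$. On $T\cup A$ the
labels and weights are those of $W$. The pairs $\{t,t'\}$ and the non-adjacent
pairs in $N(T)$ have the label $\infty$. All remaining labels are $2$ and all
remaining weights are $1$. Thus
\[
G(\emptyset,S)=W,\qquad G(T,\emptyset)=\hW_T\times R_{L(T)} .
\]
Let $s\in A$. The generators of $G(T,A)$ adjacent to $s$ form the set
$S_0=T\cup T'\cup N(T\cup s)$. Let $S_1$ consist of all generators except $s$,
and put $S_2=S_0\cup s$. Then (2) holds. In the first closed half the generator
$c$ takes the place of $s$, and in the second it plays the role of $s'$. So
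Proposition \ref{sub} gives
\[
b_k\big(G(T,A)\big)\le b_k\big(G(T,A-s)\big)
+b_k\big(G(T\cup s,\,A\cap N(T\cup s))\big).
\]
By induction on $|A|$, the number $b_k(G(T,A))$ is at most the sum of the
$b_k(G(T\cup B,\emptyset))$ over the cliques $B\subset A$. We take
$T=\emptyset$, $A=S$ and apply the K\"unneth formula.
\end{proof}

\head{The cube group of a finite Coxeter group}

In this section $W_T$ is finite. For $J\subset T$ let $\hW_T^J$ be the special
subgroup of $\hW_T$ generated by $T\cup J'$. Its spherical subsets are the
sets $K\cup I'$ with $I\subset J$ and $K\subset T-I$. In particular the nerve
of $\hW_T=\hW_T^T$ is the boundary of the cross-polytope of dimension $|T|$,
which is dual to the cube.

We first compare weights in the top degree. A comparison of this kind is also
a main tool of [Mo].

\begin{proposition}\label{top}
Let $m=|J|$.
\begin{enumerate}
\item $b^q_k(\hW^J_T)=0$ for $k>m$ and every $q$.
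\item If $b^1_m(\hW^J_T)=0$, then $b^q_m(\hW^J_T)=0$ for every $q\le1$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of 1]
The summands of $C_*(\hW_T^J)$ are the modules $h_Kh_{I'}\U$. Filter this
complex by $|I|$. The piece belonging to $I$ is obtained from $C_*(W_{T-I})$
by extending scalars and multiplying by $h_{I'}$, which commutes with the
algebra of $W_{T-I}$. As $W_{T-I}$ is finite, this piece has homology only at
$K=\emptyset$. Hence the multiplications by $a_{T-I}$ on the summands with
$K=\emptyset$ define a quasi-isomorphism onto the complex
\begin{equation}\tag{5}
D_k=\bigoplus_{I\subset J,\ |I|=k}a_{T-I}\,h_{I'}\,\U .
\end{equation}
The component of its differential from $I$ to $I-j$ is multiplication by
$\pm a_{(T-I)\cup j}$. This complex is zero in degrees greater than $m$.
\end{proof}

\begin{proof}[Proof of 2]
By (5), the homology in degree $m$ is $\pi_q\,\U$, where
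\[
\pi_q=a_{T-J}\wedge\bigwedge_{j\in J}
\Big((1-a_{j'})\wedge(1-a_{(T-J)\cup j})\Big).
\]
Suppose that $\pi_q\ne0$. Choose $\xi\ne0$ in the range of $\pi_q$ in
$L^2_q(\hW_T^J)$ and put $\eta(w)=q_w\xi_w$. Since $q\le1$,
\[
\sum|\eta(w)|^2\le\sum q_w|\xi_w|^2<\infty ,
\]
so $\eta$ is a vector of the unweighted space. Write $a^1_K$ for the
projections of weight $1$. Applying (1) for the weight $q$ and for the weight
$1$, we find
\[
a^1_{T-J}\eta\ne0,\qquad a^1_{j'}\eta=0,\qquad a^1_{(T-J)\cup j}\,\eta=0
\qquad(j\in J).
\]
The projection $a^1_{T-J}$ commutes with $a^1_{j'}$ and with
$a^1_{(T-J)\cup j}$. Thus $a^1_{T-J}\eta$ is a nonzero vector in the range of
$\pi_1$, and $b^1_m(\hW_T^J)>0$.
\end{proof}

Let $T_1,\dots,T_l$ be the components of the Coxeter diagram of $T$, and put
\[
\nu(T)=\sum_{i=1}^l\big\lfloor |T_i|/2\big\rfloor\ \le\ |T|/2 .
\]
In the next proof we delete generators whose links split as joins. For
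unweighted right-angled groups this device goes back to Davis and Okun
[DO1], [DO2].

\begin{proposition}\label{cube}
If $q\le1$, then $b^q_k(\hW_T^J)=0$ for all $J\subset T$ and all $k>\nu(T)$.
\end{proposition}

\begin{proof}
We use induction on $r=|T|$, the case $r=0$ being trivial. If the diagram is
not connected, $\hW_T^J$ is a product of groups of the same kind and the
K\"unneth formula applies. So assume that it is connected, and fix
$k>\nu(T)=\lfloor r/2\rfloor$.

For $j\in J$, the generators adjacent to $j'$ generate $\hW^{J-j}_{T-j}$. By
induction this group has no homology in degrees above $\nu(T-j)$, and
$\nu(T-j)\le\nu(T)$. Part 2 of Proposition \ref{sub} gives
\[
b_k^q(\hW_T^{J-j})\le b_k^q(\hW_T^J),
\]
with equality when $\nu(T-j)<\nu(T)$. Put
$J_0=\{j\in T:\nu(T-j)=\nu(T)\}$. It follows that, for every $J$ and every
$q\le1$,
\begin{equation}\tag{6}
b^q_k(\hW_T^J)\le b^q_k(\hW_T)=b^q_k(\hW_T^{J_0}).
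\end{equation}
If $r$ is even, then $J_0=\emptyset$. The last group in (6) is then finite,
and we are done.

Suppose that $r$ is odd. The diagram of an irreducible finite Coxeter group is
a tree whose vertices have valence at most three. For $j\in T$, the number of
components of $T-j$ with an odd number of vertices is even, so it is $0$ or
$2$. It is $0$ exactly when $j\in J_0$. Each edge divides the tree into an even
part and an odd part; direct it towards the odd part. The number of edges
leaving $j$ is the number of odd components of $T-j$. Counting the edges we get
$r-1=2(r-|J_0|)$, that is,
\[
|J_0|=\frac{r+1}2=\nu(T)+1 .
\]
If $k>|J_0|$, we conclude by (6) and part 1 of Proposition \ref{top}. Let
$k=|J_0|$. The nerve of $\hW_T$ is a PL sphere of dimension $r-1$, so
$b_k^1(\hW_T)=0$ by Fact \ref{choi}. By (6) with $q=1$ we have
$b^1_k(\hW_T^{J_0})=0$. Part 2 of Proposition \ref{top} gives
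$b^q_k(\hW_T^{J_0})=0$ for all $q\le 1$, and (6) finishes the proof.
\end{proof}

\head{Vanishing above the middle dimension}

Propositions \ref{cliques} and \ref{cube} reduce a question about arbitrary
labels and weights to one about unweighted right-angled groups.

\begin{theorem}\label{transfer}
Let $W$ be a Coxeter group whose nerve $L$ is flag, and let $\mu$ be a real
number. Suppose that, for every simplex $T$ of $L$ including the empty one,
$b^1_j(R_{L(T)})=0$ for $j>\mu-|T|/2$. Then $b_k^q(W)=0$ for all $q\le1$ and
all $k>\mu$.
\end{theorem}

\begin{proof}
Every clique $T$ is spherical. If $i+j=k>\mu$, then $i>|T|/2$ or
$j>\mu-|T|/2$. So each term in Proposition \ref{cliques} vanishes, by
Proposition \ref{cube} or by hypothesis.
\end{proof}

If $L$ is a flag $\mathbb F_2$-homology sphere of dimension $n-1$, then $L(T)$
is a flag $\mathbb F_2$-homology sphere of dimension $n-1-|T|$. By Fact
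\ref{choi} the hypothesis holds with $\mu=n/2$. We have proved our main
result.

\begin{theorem}\label{main}
Let $W$ be a Coxeter group whose nerve is a flag $\mathbb F_2$-homology sphere
of dimension $n-1$. Then $b_k^q(W)=0$ for all $q\le1$ and all $k>n/2$. In
particular, the weighted Singer conjecture holds for every Coxeter group with
flag nerve.
\end{theorem}

\begin{remark}
Proposition \ref{cliques} holds for any nerve. If the nerve is not flag,
however, some cliques generate infinite groups, and the complexes $L(T)$ need
not be spheres. For the reflection group of a compact hyperbolic simplex, for
instance, $S$ itself is a clique and there is nothing to cut. Our argument does
not prove the conjecture for such nerves.
\end{remark}

\head{Subcomplexes, manifolds and buildings}

The second part of the following statement extends to all dimensions the
theorem of [Mo] on flag triangulations of $3$-manifolds.

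\begin{theorem}
Let $W$ be a Coxeter group with nerve $L$, and let $q\le1$.
\begin{enumerate}
\item If $L$ is a full subcomplex of a flag $\mathbb F_2$-homology
$(n-1)$-sphere, then $b^q_k(W)=0$ for $k>n/2$.
\item If $L$ is a full subcomplex of a flag $\mathbb F_2$-homology
$(n-1)$-manifold, then $b^q_k(W)=0$ for $k>(n+1)/2$. For even $n$ this means
all $k>n/2$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of 1]
We first show that $b^1_j(R_L)=0$ for $j>n/2$, by the induction on $n$ used in
[DO1]; compare [Ch, Corollary 4.8]. The case $n=0$ is trivial. The statement is
true for the ambient sphere, and we pass from the sphere to $L$ by deleting
vertices one at a time. At each step the link of the deleted vertex is a full
subcomplex of a flag $\mathbb F_2$-homology $(n-2)$-sphere. By induction and
the left inequality in part 2 of Proposition \ref{sub}, the number $b^1_j$ does
not increase.

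For each simplex $T$ of $L$, the complex $L(T)$ is a full subcomplex of a flag
$\mathbb F_2$-homology sphere of dimension $n-1-|T|$. So Theorem
\ref{transfer} applies with $\mu=n/2$.
\end{proof}

\begin{proof}[Proof of 2]
Now build $L$ from the empty complex by adding vertices one at a time. By 1,
the right-angled group of the link of the added vertex has no homology above
degree $(n-1)/2$. The right inequality in part 2 of Proposition \ref{sub} gives
$b_j^1(R_L)=0$ for $j>(n+1)/2$. For $T\ne\emptyset$ the complex $L(T)$ is
covered by 1. We apply Theorem \ref{transfer} with $\mu=(n+1)/2$.
\end{proof}

When the nerve is an integral homology $(n-1)$-sphere, Poincar\'e duality gives
$b^q_k(W)=b^{1/q}_{n-k}(W)$. Consider a building of type $(W,S)$ with a chamber
transitive automorphism group, in which each panel of type $s$ has $q_s+1$
chambers. The $L^2$-Betti numbers of its Davis realization are the $b^q_k(W)$.
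For these two facts see [Dy] and [DDJO, \S\S13--14]. Theorem \ref{main} thus
gives:

\begin{corollary}
Let the nerve of $W$ be a flag integral homology $(n-1)$-sphere. Then
$b_k^q(W)=0$ for $q\ge1$ and $k<n/2$. The reduced $L^2$-cohomology of every
locally finite chamber transitive building of type $(W,S)$ vanishes in degrees
less than $n/2$.
\end{corollary}

\begin{example}
Let $L$ be any flag sphere. Choose pairwise disjoint simplices of $L$, put on
each of them the labels of an arbitrary finite Coxeter group, and give the
label $2$ to all other edges. Every clique is spherical, so the nerve is $L$.
Thus Theorem \ref{main} applies, in every dimension $n\geq2$, to many groups
which are not right-angled.
\end{example}

\begin{example}
Proposition \ref{cliques} can be an equality. Let $W$ be the reflection group
of a $p$-gon, $p\ge4$, with angles $\pi/m_1,\dots,\pi/m_p$, and take $q=1$,
$k=1$. The empty clique gives the right-angled $p$-gon and contributes
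$\frac p4-1$. The cliques with one element contribute $0$. The $i$-th corner
gives a quadrilateral with three right angles and the angle $\pi/m_i$, and
contributes $\frac14-\frac1{2m_i}$. The sum is
\[
\frac p2-1-\sum_{i=1}^p\frac1{2m_i}=-\chi(W)=b^1_1(W).
\]
\end{example}

\head{The example of the five-dimensional cube}

We follow the argument in the first dimension beyond [Mo]. Let
$T=\{1,\dots,5\}$ have the diagram $A_5$, so that $W_T$ is the symmetric group
on six letters. Put $W=\hW_T$, with the weight $t\le1$ on $T$ and $1$ on $T'$.
The Davis complex is a $5$-manifold tiled by cubes.

Removing the vertex $2$ or the vertex $4$ from the diagram leaves
$A_1\times A_3$, for which $\nu=1$. Removing $1$, $3$ or $5$ leaves $A_4$ or
$A_2\times A_2$, for which $\nu=2$. So $J_0=\{1,3,5\}$, and we may delete $2'$
and $4'$ without changing $b_3$, $b_4$ and $b_5$. For the remaining group the
complex (5) ends in degree $3$. A weighted $3$-cycle would give an unweighted
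one, which Fact \ref{choi} excludes. Hence $b_3=b_4=b_5=0$.

Let us check that $b_2$ does not vanish, so that the range in Theorem
\ref{main} is sharp for this group. By (5) with $J=T$,
\[
\chi(t):=b_0-b_1+b_2=\sum_{I\subset T}\frac{(-1/2)^{|I|}}{W_{T-I}(t)} .
\]
The subsets $I$ correspond to the compositions $(n_0,\dots,n_{|I|})$ of $6$,
and $W_{T-I}(t)$ is the product of the $t$-factorials $[n_i]!$. Thus $\chi(t)$
is the coefficient of $x^6$ in
\[
F(x,t)=2\,\frac{e(x,t)-1}{e(x,t)+1},\qquad\text{where}\quad
e(x,t)=\sum_{n\ge0}\frac{x^n}{[n]!}.
\]
The function $F(x,1)=2\tanh(x/2)$ is odd, so $\chi(1)=0$. The derivative of
$[n]!$ at $t=1$ is $n!\,n(n-1)/4$. Hence $\partial_te(x,1)=-x^2e^x/4$, and
\[
\partial_tF(x,1)=-\frac{x^2}{4\cosh^2(x/2)}
=-\frac{x^2}4+\frac{x^4}{16}-\frac{x^6}{96}+\cdots .
\]
The group $W$ has exponential growth. For $t$ close to $1$ the series
$\sum q_w$ therefore diverges, and $b_0=0$. We obtain
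\[
b_2\ \ge\ \chi(t)=\frac{1-t}{96}+O\big((1-t)^2\big),
\]
which is positive when $t<1$ is close enough to $1$.

\bigskip
\begin{center}\textsc{References}\end{center}
\begin{description}

\item[{[AH]}] \textsc{K. Adiprasito, J. Hakavuori}, \emph{Of links and rings},
arXiv:2612.37506.

\item[{[BBL]}] \textsc{S. Belinschi, H. Bercovici, W. Liu}, \emph{The atoms of
operator-valued free convolutions}, J. Operator Theory 85 (2021), 303--320.

\item[{[Ch]}] \textsc{S. Choi}, \emph{Singer vanishing and Gal's conjecture},
arXiv:2612.19833.

\item[{[Da]}] \textsc{M. W. Davis}, \emph{The Geometry and Topology of Coxeter
Groups}, Princeton University Press, 2008.

\item[{[DDJO]}] \textsc{M. W. Davis, J. Dymara, T. Januszkiewicz, B. Okun},
\emph{Weighted $L^2$-cohomology of Coxeter groups}, Geom. Topol. 11 (2007),
47--138.

\item[{[DO1]}] \textsc{M. W. Davis, B. Okun}, \emph{Vanishing theorems and
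conjectures for the $\ell^2$-homology of right-angled Coxeter groups}, Geom.
Topol. 5 (2001), 7--74.

\item[{[DO2]}] \textsc{M. W. Davis, B. Okun}, \emph{$\ell^2$-homology of
right-angled Coxeter groups based on barycentric subdivisions}, Topology Appl.
140 (2004), 197--202.

\item[{[Dy]}] \textsc{J. Dymara}, \emph{Thin buildings}, Geom. Topol. 10
(2006), 667--694.

\item[{[HW]}] \textsc{F. Haglund, D. T. Wise}, \emph{Coxeter groups are
virtually special}, Adv. Math. 224 (2010), 1890--1903.

\item[{[Li]}] \textsc{P. A. Linnell}, \emph{Division rings and group von
Neumann algebras}, Forum Math. 5 (1993), 561--576.

\item[{[L\"u]}] \textsc{W. L\"uck}, \emph{$L^2$-Invariants: Theory and
Applications to Geometry and $K$-Theory}, Springer, 2002.

\item[{[Mo]}] \textsc{W. Mogilski}, \emph{The weighted Singer conjecture for
Coxeter groups in dimensions three and four}, Algebr. Geom. Topol. 16 (2016),
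2067--2105.

\end{description}

\end{document}
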